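\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\defeq}{\coloneqq}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge0}}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Capricious parking spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

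\begin{document}
\begin{abstract}
Let $W$ be an irreducible complex reflection group. Stack and Williams classified the faithful representations spanned by $W$-stable homogeneous systems of parameters, and asked which nonfaithful graded representations occur and in which degrees. We give a necessary and sufficient numerical criterion, with no assumption of faithfulness or of a common degree. In a common degree, their equivalence between existence and positivity of the Koszul character extends to all representations outside one explicit family, and we show that it fails inside that family. In large degrees, a case-free argument shows that polynomiality of the Koszul character suffices.
\end{abstract}
\maketitle

\section{Introduction}

Fix a finite complex reflection group $W\subseteq\GL(V)$ with $\dim V=r$. It acts on $S\defeq\Sym(V^*)$ with basic invariants $f_1,\ldots,f_r$ of degrees $d_1,\ldots,d_r$. The \defn{fake degrees} $e_1(M),\ldots,e_{\dim M}(M)$ of an irreducible module $M$ are the degrees of its copies in $S/(f_1,\ldots,f_r)$. We write $\langle n_1,n_2,\ldots\rangle$ for the submonoid of $\N$ generated by the $n_i$.

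\subsection{Capricious hsops and their types}

J.~Stack and N.~Williams~\cite[Section~5.1]{SW} introduced the following homogeneous systems of parameters (hsops).

\begin{definition}
A \defn{capricious hsop} is a graded $W$-stable subspace $\Theta\subseteq S$ of dimension $r$, lying in positive degrees, with $\dim_\C S/(\Theta)<\infty$. The quotient is a \defn{capricious parking space}. By a \defn{type} we mean an $r$-dimensional graded $W$-module $U=\bigoplus_iU_i$, where $U_i$ is irreducible and lies in degree $p_i>0$. A type is \defn{realizable} if it is isomorphic to a capricious hsop.
\end{definition}

If $\Theta$ realizes $U$, the Koszul complex shows that $S/(\Theta)$ has graded character
\[
 K_U(w;q)\defeq\frac{\prod_i\det(1-q^{p_i}w\mid U_i)}{\det(1-qw\mid V^*)}.
\]
The closest earlier results on realizability are the following.
\begin{itemize}
\item For irreducible $W$, Stack--Williams~\cite[Theorem~1.6]{SW} classified the faithful realizable types, which they call \emph{posh}, building on constructions of M.~Haiman~\cite{Haiman} and I.~Gordon--S.~Griffeth~\cite{GG}. These types lie in a single degree, and they are detected by $K_U$ being the character of a finite-dimensional graded module. The nonfaithful case is their Problem~5.1.
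\item Nonfaithful examples collected in~\cite[Section~5.1]{SW} come from invariants, from the Lyashko--Looijenga map, and from Griffeth's work on diagonal coinvariants~\cite{Griffeth}.
\item G.~Kemper~\cite{Kemper} gave a Hall-type criterion for the degrees of an hsop of a graded algebra. It covers the types on which $W$ acts trivially.
\item For $S_n$ acting on $\C^n$, F.~Galetto--A.~V.~Geramita--D.~L.~Wehlau found the possible ungraded modules~\cite{GGW1}. They determined the possible degrees for $n\le4$, with partial results for larger $n$~\cite{GGW2}.
\end{itemize}

\subsection{The classification}

Our criterion compares data attached to $W$ with data attached to $U$. A \defn{flat} $X$ is an intersection of reflecting hyperplanes, possibly $V$ itself, and $W_X$ is its pointwise stabilizer. A \defn{degree monoid} is a monoid $\Sigma$ generated by some of the $d_j$. It determines the cone
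\[
 V_\Sigma\defeq\{v\in V: f_j(v)=0\text{ whenever }d_j\notin\Sigma\},
 \qquad \dim V_\Sigma=\#\{j:d_j\in\Sigma\}.
\]
The \defn{defects} of $U_i$ are the $\dim U_i$ integers $p_i-e_j(U_i)$. If one of them is zero, put $\nu_i(\Sigma)\defeq\dim U_i$. Otherwise let $\nu_i(\Sigma)$ be the number of them that lie in $\Sigma$.

One family needs separate notation. For $W=G(m,d,r)$ with $r\ge3$, put
\[
 y_i\defeq x_i^m,\qquad \pi\defeq x_1\cdots x_r,\qquad b\defeq r/\gcd(d,r).
\]
The differences $y_i-y_j$ span the \defn{standard module}. Let $s\ge1$, $0\le k<m/\gcd(d,r)$ and $a\ge0$, with $(k,a)\ne(0,0)$. We write $U(s,k,a)$ for the sum of the standard module, placed in degree $ms$, and the graded line spanned by $\pi^k(y_1+\cdots+y_r)^a$.

\begin{theorem}\label{thm:main}
Let $W$ be a nontrivial irreducible complex reflection group. A type $U$ is realizable if and only if the following conditions hold.
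\begin{enumerate}
\item[(P)] $K_U(w;q)$ is a polynomial in $q$ for every $w\in W$.
\item[(N)] For every flat $X$ and every degree monoid $\Sigma$,
\[
 \dim(X\cap V_\Sigma)\le\sum_i\min\bigl\{\dim U_i^{W_X},\,\nu_i(\Sigma)\bigr\}.
\]
\item[(E)] If $W=G(m,d,r)$ and $U\cong U(s,k,a)$ with $s<b$ or $s\mid r$, then $a\in\langle\gcd(s,r),b\rangle$.
\end{enumerate}
\end{theorem}

Condition (P) depends only on the residues of the $p_i$ modulo $|W|$. Condition (N) is a finite list of inequalities whose left sides do not involve $U$. Condition (P) alone suffices when $U$ is irreducible (Proposition~\ref{prop:irreducible}). It also suffices, for an arbitrary reflection group, when all the $p_i$ are large (Theorem~\ref{thm:stable}).

\begin{example}
Let $W=B_4$, and let $U$ be trivial in degrees $4,4,10,24$; this is a rescaling of an example in~\cite{GGW2}. Condition (P) holds. Condition (N) fails for $X=V$ and $\Sigma=\langle6,8\rangle$, because $\dim V_\Sigma=2$ and only the defect $24$ lies in $\Sigma$.
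\end{example}

Forgetting the grading leaves a single condition. Together with Theorem~\ref{thm:main}, it answers \cite[Problem~5.1]{SW}.

\begin{theorem}\label{thm:ungraded}
Let $W$ be nontrivial and irreducible. An $r$-dimensional $W$-module $U$ has a realizable grading if and only if $\dim U^w\ge\dim V^w$ for all $w\in W$.
\end{theorem}

Theorem~\ref{thm:standard} decides the realizability of $U(s,k,a)$ in closed form. Its case $m=1$ settles, for every $n$, the degree question for the standard representation studied in~\cite[Section~3]{GGW2}. That paper obtains sufficiency in special cases, including $a\ge(n-g)(s-g)/g$ with $g=\gcd(n,s)$.

\begin{corollary}\label{cor:symmetric}
Let $n\ge3$ and $s,a\ge1$. There is a regular sequence in $\C[x_1,\ldots,x_n]$ consisting of a basis of a copy of $S^{(n-1,1)}$ in degree $s$ and a symmetric polynomial of degree $a$ if and only if $\gcd(n,s)$ divides $a$.
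\end{corollary}

\subsection{Parameters of common degree}

In a single degree, (N) can be replaced by a much weaker condition. This determines how far the character criterion of Stack--Williams extends.

\begin{theorem}\label{thm:common}
Let $W$ be nontrivial and irreducible, and let $U$ be a type concentrated in degree $p$. Exclude the case in which $W=G(m,d,r)$ with $r\ge3$ and $\gcd(d,r)>1$, the module $U$ is the sum of the standard module and a nontrivial character, and $p\le mr/2$. The following are equivalent:
\begin{enumerate}
\item $U$ is realizable;
\item $K_U$ is the character of a finite-dimensional graded $W$-module;
\item $U$ satisfies \textup{(P)}, and every irreducible summand of $U$ occurs in $S_p$.
\end{enumerate}
In the excluded case, $U$ is realizable if and only if \textup{(3)} and \textup{(E)} hold.
\end{theorem}

Some exclusion is unavoidable.

\begin{proposition}\label{prop:counter}
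For $W=G(10,2,10)$, the type $U(4,1,3)$ is concentrated in degree $40$. It satisfies condition \textup{(2)} of Theorem~\ref{thm:common}, but it is not realizable.
\end{proposition}

\subsection{Outline}
Section~\ref{sec:background} collects the results we quote. Section~\ref{sec:generic} proves that (P) and (N) are necessary and treats large degrees, without using the classification of reflection groups. Section~\ref{sec:modules} lists the possible nonfaithful summands. Theorems~\ref{thm:main} and~\ref{thm:ungraded} are proved in Section~\ref{sec:classification}, and the results on a common degree in Section~\ref{sec:common}. Section~\ref{sec:questions} records what remains open, and Appendix~\ref{sec:table} tabulates common degrees. We rely on~\cite{SW} for faithful modules; the new arguments use no computer calculation.

\section{Background}\label{sec:background}

Our reference for the structure and invariant theory of reflection groups is~\cite{LT}.

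\subsection{Covariants}

For a $W$-module $M$, the equivariant polynomial maps $V\to M^*$ form a free $S^W$-module. We call the members of a homogeneous basis \defn{basic covariants}; their degrees are the $e_j(M)$. Their values at $v$ span $(M^*)^{W_v}$, as one sees by interpolating on the orbit of $v$ and averaging. By Steinberg's theorem, the stabilizer $W_v$ is generated by reflections. A linear character $\chi$ has one basic covariant $\delta_\chi$, which vanishes exactly on the reflecting hyperplanes $H$ with $\chi|_{W_H}\ne1$.

For a type $U$, let $L_U$ be the space of equivariant maps $F=(F_i):V\to U^*$ with $F_i$ homogeneous of degree $p_i$. Then $U$ is realizable exactly when some $F\in L_U$ vanishes only at the origin. Each $F\in L_U$ has the form $\sum_cg_cc$. Here $c$ runs over the basic covariants of the $U_i$, and $g_c$ is an arbitrary invariant whose degree is the corresponding defect $n_c$.

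The degrees of the homogeneous invariants not vanishing at $v$ form the degree monoid $\Sigma(v)=\langle d_j:f_j(v)\ne0\rangle$. Hence the image of $L_U$ under evaluation at $v$ is
\begin{equation}\label{eq:E}
 E(v)=\spn\{c(v):n_c\in\Sigma(v)\}.
\end{equation}
We put $V_\Sigma^\circ\defeq\{v:\Sigma(v)=\Sigma\}\subseteq V_\Sigma$ and $\Sigma_W\defeq\langle d_1,\ldots,d_r\rangle$. We also fix points $v_j$ with $f_i(v_j)\ne0$ exactly when $i=j$.

For $G(m,d,r)$ we take $f_j=\varepsilon_j$ for $j<r$ and $f_r=\pi^{m/d}$, where $\varepsilon_j$ is the $j$th elementary symmetric polynomial in the $y_i$. Thus $d_j=jm$ for $j<r$, and $d_r=rm/d$. We write $\Delta\defeq\prod_{i<j}(y_i-y_j)$.

\subsection{Reflective modules}

Call $M$ \defn{reflective} if each reflection of $W$ acts on it as a reflection or trivially. In that case each $W_H$ acts nontrivially on at most one irreducible summand. For irreducible $W$ of rank at least three, there is one orbit of reflecting hyperplanes, except that $G_{26}$, $F_4$, and $G(m,d,r)$ with $d<m$ have two.

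A reflective module satisfies $\sum_je_j(M)=\deg\delta_{\det M}$; see~\cite[Proposition~3.1]{SW} and the references there. Taking the determinant of a transition matrix gives the following test.

\begin{lemma}\label{lem:basis}
Let $M$ be reflective. Any $\dim M$ homogeneous covariants that are independent over $S$, and whose degrees sum to $\deg\delta_{\det M}$, are basic covariants.
\end{lemma}

\subsection{Faithful modules}

For irreducible $W$, a faithful irreducible reflective module is a Galois twist of $V^*$, by I.~Marin and J.~Michel~\cite[Theorem~1.2]{MM}. In particular it has dimension $r$.

\begin{theorem}[{Stack--Williams~\cite[Theorem~1.6 and Appendix~A]{SW}}]\label{thm:SW}
Let $W$ be nontrivial and irreducible, and let $U$ be a Galois twist of $V^*$ placed in degree $p$. Then $U$ is realizable if and only if
\[
 \Cat^+\defeq\prod_{j=1}^r\frac{1-q^{p+e_j(U^*)}}{1-q^{d_j}}
 \qquad\text{and}\qquad
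 \Cat^-\defeq\prod_{j=1}^r\frac{q^{e_j(U)}-q^p}{1-q^{d_j}}
\]
are polynomials. Every twist is realizable in some degree. For $S_n$ the condition is $\gcd(p,n)=1$. For $G_4$ the two twists have fake degrees $e,e+2$ with $e\in\{1,3\}$, and the condition is $p\equiv e,e+2\pmod6$.
\end{theorem}

The products $\Cat^+$ and $\Cat^-$ are the inner products of $K_U$ with the trivial character and with $\det U$, whether or not $U$ is realizable~\cite[proof of Corollary~3.7]{SW}. So (P) makes both of them polynomials.

\section{Generic parameters}\label{sec:generic}

In this section $W$ may be reducible.

\subsection{Necessary conditions}

For $\zeta\in\C^\times$, let $\hat\zeta$ act on $U^*$ by the scalar $\zeta^{p_i}$ on each $U_i^*$. Comparing orders of vanishing at $q=\zeta$ shows that (P) is equivalent to
\begin{equation}\label{eq:eigen}
 \dim\ker(w-\zeta\mid V)\le\dim\ker(w-\hat\zeta\mid U^*)
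 \qquad\text{for all $w\in W$ and all $\zeta$ with $\zeta^{|W|}=1$.}
\end{equation}
Taking $\zeta=1$, we see that (P) forces $U$ to be reflective.

\begin{proposition}\label{prop:necessary}
Every realizable type satisfies \textup{(P)} and \textup{(N)}.
\end{proposition}
\begin{proof}
The Koszul formula gives (P). Let $F\in L_U$ vanish only at the origin. On $X$, the map $F_i$ takes values in $(U_i^*)^{W_X}$, so $\dim U_i^{W_X}$ equations force it to vanish. If no defect of $U_i$ is zero, then on $V_\Sigma$ the $\nu_i(\Sigma)$ equations $g_c=0$ with $n_c\in\Sigma$ also force it to vanish. All these equations are homogeneous of positive degree. At least $\dim(X\cap V_\Sigma)$ such equations are needed to cut this cone down to the origin, which gives (N).
\end{proof}

\subsection{Large degrees}

Call a constructible cone $\Omega\subseteq V$ \defn{avoidable} if a generic $F\in L_U$ has no zero in $\Omega\setminus\{0\}$. Finite unions of avoidable cones are avoidable, and $U$ is realizable when $V$ is avoidable.

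\begin{lemma}\label{lem:count}
If $\dim E(v)\ge\dim\Omega$ for every nonzero $v\in\Omega$, then $\Omega$ is avoidable.
\end{lemma}
\begin{proof}
The pairs $([v],F)\in\PP(\Omega)\times L_U$ with $F(v)=0$ form a set of dimension less than $\dim L_U$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $M$ be reflective, let $v\in V$, and let $\gamma\in\GL(M)$ normalize the image of $W_v$. Then $M^{\gamma u}\subseteq M^{W_v}$ for some $u\in W_v$.
\end{lemma}
\begin{proof}
Put $C\defeq M/M^{W_v}$. An element of $\bigwedge^jC$ fixed by a reflection is killed by contraction with the linear form defining its hyperplane. For the reflections in $W_v$, these forms span $C^*$, because $C^{W_v}=0$. Hence $(\bigwedge^jC)^{W_v}=0$ for $j>0$, and
\[
 \frac1{|W_v|}\sum_{u\in W_v}\det(1-\gamma u\mid C)
 =\sum_j(-1)^j\operatorname{tr}\bigl(\gamma\mid(\textstyle\bigwedge^jC)^{W_v}\bigr)=1.
\]
So some $\gamma u$ has no nonzero fixed vector in $C$.
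\end{proof}

\begin{proposition}\label{prop:saturated}
Assume \textup{(P)}. If a nonzero degree monoid $\Sigma$ contains every defect divisible by $\gcd\Sigma$, then $V_\Sigma^\circ$ is avoidable.
\end{proposition}
\begin{proof}
Let $\zeta$ be a root of unity of order $\gcd\Sigma$, and let $v\in V_\Sigma^\circ$. All invariants agree at $v$ and $\zeta v$, so $wv=\zeta v$ for some $w\in W$. This $w$ normalizes $W_v$. By Lemma~\ref{lem:average}, we may choose $w$ so that the fixed space of $\gamma\defeq\hat\zeta^{-1}w$ on $U^*$ lies in $(U^*)^{W_v}$.

The space $(U^*)^{W_v}$ is spanned by the vectors $c(v)$. Equivariance and homogeneity give $\gamma c(v)=\zeta^{-n_c}c(v)$. By~\eqref{eq:E} and the hypothesis, the fixed space of $\gamma$ is therefore $E(v)$. Now~\eqref{eq:eigen} gives $\dim E(v)\ge\dim\ker(w-\zeta\mid V)$. Thus $V_\Sigma^\circ$ is covered by the finitely many cones
\[
 \{v\in\ker(w-\zeta):\dim E(v)\ge\dim\ker(w-\zeta)\},\qquad w\in W,
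\]
and each is avoidable by Lemma~\ref{lem:count}.
\end{proof}

A degree monoid contains all multiples of its gcd that are at least $\max_jd_j^2$. This proves the following.

\begin{theorem}\label{thm:stable}
Let $W$ be any finite complex reflection group, and let every defect of $U$ be at least $\max_jd_j^2$. Then $U$ is realizable if and only if it satisfies \textup{(P)}. \qed
\end{theorem}

Let $U^\uparrow$ be obtained from $U$ by adding one sufficiently large multiple of $|W|$ to all degrees. By~\eqref{eq:eigen}, \emph{$U$ satisfies \textup{(P)} exactly when $U^\uparrow$ is realizable.}

\begin{corollary}\label{cor:congruence}
Assume \textup{(P)}.
\begin{enumerate}
\item[(a)] An integer that divides $n$ of the $d_j$ divides at least $n$ of the defects.
\item[(b)] For $v\ne0$, some basic covariant $c$ has $c(v)\ne0$ and $\gcd\Sigma(v)\mid n_c$.
\end{enumerate}
\end{corollary}
\begin{proof}
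Every $d_j$ divides $|W|$, so we may replace $U$ by $U^\uparrow$. Part (a) is then (N) for $X=V$ and the monoid generated by those $n$ degrees. Part (b) follows from $E(v)\ne0$.
\end{proof}

\section{Nonfaithful summands}\label{sec:modules}

Here $W$ is irreducible of rank $r\ge3$, and we identify $S_4$ with $G(2,2,3)$. The modules below arise from quotients of reflection groups, a subject studied in general by D.~Bessis--C.~Bonnaf\'e--R.~Rouquier~\cite{BBR}. We derive the list we need directly.

\subsection{The modules}

Besides the standard module there are four kinds.

\emph{Power modules.} For $G(m,d,r)$ and $0<k<m$, take $\spn\{x_1^k,\ldots,x_r^k\}$.

\emph{Twisted standard modules.} Let $(r,d_0)$ be $(3,3)$ or $(4,2)$, let $W=G(m,d,r)$ with $d_0\mid d$, and put $u_i\defeq x_i^{m/d_0}$. Fix $c\in\Z/d_0$ and $\omega\defeq\exp(2\pi i/3)$. Let $u_1',\ldots,u_r'$ be the forms
\[
 u_1+\omega^ju_2+\omega^{2j+c}u_3\quad(j\in\Z/3)
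 \qquad\text{or}\qquad
 u_1\pm u_2\pm u_3\pm u_4,
\]
where in the second case the number of minus signs is $c$ modulo $2$. The group fixes $u_1'\cdots u_r'$ and permutes the $y_i'\defeq(u_i')^{d_0}$. The module is spanned by the differences $y_i'-y_j'$. It contains $u_1^2u_2+\omega^cu_2^2u_3+\omega^{2c}u_3^2u_1$, respectively $u_1u_2+(-1)^cu_3u_4$, so different $c$ give nonisomorphic modules.

By Lemma~\ref{lem:basis}, the basic covariants of the standard module are the vectors $(y_i^j)_i$ modulo constant vectors, for $1\le j<r$. The same holds with $y'$ in the twisted case. In both cases the fake degrees are $m,2m,\ldots,(r-1)m$.

\emph{Planar modules.} These are two-dimensional reflection representations of a quotient $\overline W$. Each comes with an equivariant map $\phi$ from $V$ onto a reflection representation of $\overline W$.
\[
\begin{array}{c|c|c|c}
 W&\overline W&\text{coordinates of }\phi&\text{fake degrees}\\\hline
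 G(m,d,4)&S_3&(y_1-y_2)(y_3-y_4),\ (y_1-y_3)(y_2-y_4)&2m,4m\\
 G_{25},G_{26}&G_4&x_1^3+x_2^3+x_3^3,\ x_1x_2x_3&3,9\ \text{ or }\ 9,15\\
 F_4&S_3&\text{quartic basic invariants of a normal subgroup }D_4&4,8
\end{array}
\]
The last row gives two modules, one for each root length. By Lemma~\ref{lem:basis}, the basic covariants are those of $\overline W$ composed with $\phi$. Each basic covariant of $\overline W$ is unique in its degree up to a scalar, so by Theorem~\ref{thm:SW} it vanishes only at the origin. Consequently, for a planar module $M$ with basic covariants $c_1,c_2$,
\begin{equation}\label{eq:planar}
 c_1(v)=0\iff c_2(v)=0\iff\phi(v)=0\iff M^{W_v}=0.
\end{equation}

\emph{The Maschke module.} The group $G_{29}$ is generated by $G(4,4,4)$ and the reflection of order two in $\sum_ix_i=0$. It acts as $S_5$ on five of H.~Maschke's quartics~\cite{Maschke}, namely $-2\sum_ix_i^4-24x_1x_2x_3x_4$ and the four forms
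\[
 \textstyle\sum_ix_i^4\pm6(x_1^2x_2^2+x_3^2x_4^2)\pm6(x_1^2x_3^2+x_2^2x_4^2)\pm6(x_1^2x_4^2+x_2^2x_3^2)
\]
with an odd number of minus signs. Their differences span the module. They also form an hsop. Indeed, equality of the four displayed forms makes $(x_i^2)_i$ a permutation of $(t,t,t,-t)$ or $(t,0,0,0)$. Equality with the fifth then reads $\sum_ix_i^4=-8x_1x_2x_3x_4$, and squaring gives $t=0$.

\begin{proposition}\label{prop:list}
Every nonfaithful irreducible reflective module $M$ with $2\le\dim M\le r$ is a power, standard, twisted standard, planar, or Maschke module.
\end{proposition}
\begin{proof}
The proper quotients of $S_n$ are abelian for $n\ge5$, so these groups contribute nothing.

\emph{Imprimitive groups.} Write $G(m,d,r)=A\rtimes S_r$ with $A$ diagonal. The nondiagonal reflections are conjugate and generate a subgroup with cyclic quotient, so they act nontrivially on $M$.

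Suppose first that $A$ acts by scalars. It is generated by diagonal reflections and by commutators of $A$ with $S_r$, so it acts trivially. Then either $M$ is faithful on $S_r$, and so is standard, or $r=4$ and $M$ is planar.

Otherwise $S_r$ permutes $n\ge2$ weight spaces of $A$ transitively. A transposition acts as a reflection, so it exchanges two one-dimensional weight spaces and fixes the others pointwise. Thus $n=\dim M$, and $S_r\to S_n$ is onto and preserves transpositions. Either $n=r$, or $n=2$, or $(r,n)=(4,3)$.

Represent a weight by an exponent vector $\alpha\in(\Z/m)^r$ modulo $(m/d)(1,\ldots,1)$. Since $r\ge3$, the transposition $(i\,j)$ fixes this weight exactly when $\alpha_i=\alpha_j$.
\begin{itemize}
\item If $n=r$, some weight is fixed by $S_{r-1}$, so $\alpha=(l+k,l,\ldots,l)$ with $k\ne0$.
\item If $n=2$, the $\alpha_i$ are distinct and the weight is fixed by all $3$-cycles. This forces $r=3$, $3\mid d$, and $\alpha=(l,l+m/3,l+2m/3)$ up to order.
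\item If $(r,n)=(4,3)$, some weight is fixed by $(1\,2)$ and $(1\,3)(2\,4)$. This forces $2\mid d$ and $\alpha=(l+m/2,l+m/2,l,l)$.
\end{itemize}
In each case a diagonal reflection acts on a subspace of dimension at least two by the $l$th power of its nontrivial eigenvalue on $V^*$. So $m/d$ divides $l$, and we may take $l=0$. The module is induced from a linear character of the stabilizer of the weight, which must be trivial on transpositions. There are one, three, and two such characters, respectively. They give the power and twisted standard modules.

\emph{The groups $G_{25}$, $F_4$, and $G_{26}$.} The first two have an irreducible normal extraspecial subgroup $A$, of order $27$ and $32$, with quotient $G_4$ and $S_3\times S_3$. Every nontrivial normal subgroup therefore contains $Z(A)=Z(W)$. The orbits of $W$ on the nontrivial linear characters of $A$ have size $8$ in the first case, and sizes $6$ and $9$ in the second. Hence $A$ acts trivially on $M$. The nonlinear irreducible reflective modules of the two quotients are the planar ones.

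For $G_{26}=G_{25}\times\{\pm1\}$, restrict $M$ to $G_{25}$. Requiring the reflections of order two to act as reflections or trivially forces $-1$ to act as $-1$. So $M$ is either faithful or planar.

\emph{The other primitive groups.} For $G_{23},G_{24},G_{27},G_{29},\ldots,G_{37}$, the quotient $W/Z(W)$ has a perfect subgroup of index at most two~\cite[Chapter~8]{LT}. Every solvable quotient of $W$ is thus abelian. The quotients of these groups by their solvable radicals are, in order,
\begin{gather*}
 A_5,\quad PSL_2(7),\quad A_6,\quad S_5,\quad A_5\wr S_2,\quad S_6,\quad PSp_4(3),\quad PSp_4(3),\\
 PSU_4(3).2,\quad PSp_4(3).2,\quad Sp_6(2),\quad \Omega_8^+(2).2,
\end{gather*}
and none has a nonsolvable proper quotient. So the image of $W$ in $\GL(M)$ is an irreducible reflection group of smaller order, of rank at most $r$, with the same quotient by its radical.

The other nonsolvable irreducible reflection groups are $G_{16},\ldots,G_{22}$, with quotient $A_5$ and order at least $240$, and the groups $S_n$ and $G(m,d,n)$ for $n\ge5$, with quotient $S_n$. Also $G_{32}$ has larger order and smaller rank than $G_{33}$. The only possibility left is $G_{29}\to S_5$, whose kernel is the radical.
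\end{proof}

\subsection{Constructions with planar summands}

\begin{lemma}\label{lem:planar}
The following are capricious hsops or realizable types.
\begin{enumerate}
\item[(a)] For $G(m,d,4)$ and even $s>0$: the three conjugates of $(y_1+y_2-y_3-y_4)^s$, which span the planar module plus $\one$, together with any nonconstant $\pi^k\varepsilon_1^a$.
\item[(b)] For $G_{25}$ or $G_{26}$: a planar module in a positive degree congruent modulo $18$ to one of its fake degrees, together with any nonconstant monomial in the basic invariants of $G_{25}$ of degrees $6$ and $9$.
\item[(c)] For $F_4$: the sum of the two planar modules in degree $4s$ with $3\nmid s$, and any reflective sum of a planar module and two characters in degree $12s$, where $s\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The three conjugates vanish simultaneously only where all the $y_i$ agree.

(b) Compose $\phi$ with an hsop map for $G_4$ from Theorem~\ref{thm:SW}. The zero set is the orbit of the line through $(1,-1,0)$. Neither $\sum_ix_i^6-10\sum_{i<j}x_i^3x_j^3$ nor $\prod_{i<j}(x_i^3-x_j^3)$ vanishes at that point.

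(c) Let $\phi$ and $\phi'$ belong to the modules on which the long and the short reflections, respectively, act trivially. Conjugate $v$ so that $W_v$ is a standard parabolic subgroup. By~\eqref{eq:planar}, $\phi(v)=0$ exactly when $W_v$ contains both short simple reflections, and symmetrically for $\phi'$. So $(\phi,\phi')$ vanishes only at the origin. Composing with hsop maps of degree $s$ for $S_3$ proves the first claim.

For the second, by symmetry we may work with $\phi$. Let $Q$ and $h$ be basic invariants of degrees $2$ and $6$, and let $\delta$ be the product of the twelve positive long roots. Then $\phi,Q,h$ are basic invariants of $D_4$. If $\phi(v)=\delta(v)=0$, then $W_v$ has rank at least three. So $v$ is a multiple of a real vector, and $Q(v)\ne0$ unless $v=0$. The span of $\phi$ and $Q^2$ has a basis $\psi_1,\psi_2,\psi_3$ permuted by $W$. Take the three $\psi_i^{3s}$ together with $h^{2s}$ or $\delta h^{2s-2}$.
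\end{proof}

\section{Classification of capricious hsops}\label{sec:classification}

\subsection{Irreducible types}

In rank two we can argue uniformly. Equivariant self-maps of $\PP^1$ are classical; see P.~Doyle--C.~McMullen~\cite{DM}. Here the actions on the source and the target may differ.

\begin{lemma}\label{lem:ranktwo}
If $r=2$, every type concentrated in one degree $p$ and satisfying \textup{(P)} is realizable.
\end{lemma}
\begin{proof}
The space $L_U$ consists of the invariant sections of $\mathcal E\defeq\mathcal O(p)\otimes U^*$ on $\PP(V)$. By~\eqref{eq:eigen}, the action on $\mathcal E$ factors through the image $G$ of $W$ in $\operatorname{PGL}(V)$, and the stabilizer of each point fixes a nonzero vector in its fibre.

The quotient $\PP(V)\to\PP^1$ by $G$ is branched over at most three points. Their orders $n_1,n_2,n_3\ge1$ satisfy $\sum_i1/n_i>1$. Write the invariant direct image of $\mathcal E$ as $\mathcal O(\alpha)\oplus\mathcal O(\beta)$ with $\alpha\ge\beta$. If $\beta\ge0$, invariant sections span the fixed part of every fibre, and a generic one vanishes nowhere.

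Suppose that $\beta<0$. Let $\mathcal L\subseteq\mathcal E$ be the line subbundle generically spanned by the pullback of $\mathcal O(\alpha)$, and put $\mathcal Q\defeq\mathcal E/\mathcal L$. Their invariant direct images are $\mathcal O(\alpha)$ and $\mathcal O(\beta)$. Therefore
\[
 \frac{\deg\mathcal L}{|G|}=\alpha+\sum_i\frac{\lambda_i}{n_i},\qquad
 \frac{\deg\mathcal Q}{|G|}=\beta+\sum_i\frac{\mu_i}{n_i},
\]
where $0\le\lambda_i,\mu_i<n_i$ are the least orders of vanishing of invariant local sections above the branch points. The fixed vectors in the fibres give $\lambda_i\mu_i=0$, so $\sum_i(\lambda_i+\mu_i)/n_i<2$.

Since $\deg\mathcal L+\deg\mathcal Q=2p>0$, we get $\alpha+\beta\ge-1$, and hence $\alpha\ge0$. Since $\deg\mathcal L\le p\le\deg\mathcal Q$, we get
\[
 1\le\alpha-\beta\le\sum_i\frac{\mu_i-\lambda_i}{n_i}<2.
\]
Thus $\alpha=0$. If some $\lambda_i$ were positive, the sum would be at most $2-\sum_i1/n_i<1$. So all $\lambda_i$ vanish, and $\mathcal L$ has a nowhere vanishing invariant section.
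\end{proof}

\begin{proposition}\label{prop:irreducible}
Let $W$ be nontrivial and irreducible. An irreducible type satisfying \textup{(P)} is realizable. Moreover, every irreducible reflective module of dimension $r$ is realizable in some degree.
\end{proposition}
\begin{proof}
For $r=1$, condition (P) says that $U\cong\C x^p$.

For $r=2$, the first claim is Lemma~\ref{lem:ranktwo}. For the second, choose basic covariants $c,c'$ with $c(v_1)\ne0$ and $c'(v_2)\ne0$. The center of $W$ has order $\gcd(d_1,d_2)$ and acts on $U$ by scalars, so all fake degrees of $U$ agree modulo this gcd. Choose a large $p$ with $p\equiv\deg c\pmod{d_1}$ and $p\equiv\deg c'\pmod{d_2}$. By~\eqref{eq:E}, $E(v)$ is nonzero for $v\ne0$ and equals $U^*$ off finitely many lines. Apply Lemma~\ref{lem:count}.

For $r\ge3$, Theorem~\ref{thm:SW} and the remark after it cover faithful modules. Two cases remain by Proposition~\ref{prop:list}.

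Let $U$ be the power module with exponent $k$. An hsop of type $U^\uparrow$ has an element not vanishing at $(1,0,\ldots,0)$, so the weight of $x_1^p$ occurs in $U$. As $r\ge3$, this forces $p\equiv k\pmod m$. In those degrees the $x_i^p$ realize $U$.

Let $U$ be the Maschke module. The scalar $i$ acts trivially on $U$, and an element of order five has no nonzero fixed vector. So~\eqref{eq:eigen} gives $4\mid p$ and $5\nmid p$. In those degrees, compose the quartic hsop with an hsop map of degree $p/4$ for $S_5$.
\end{proof}

\subsection{Linear and planar summands}

\begin{proposition}\label{prop:small}
If every $U_i$ is one-dimensional or planar, then \textup{(N)} implies that $U$ is realizable.
\end{proposition}
\begin{proof}
It suffices to show that each cone $\Omega=\{v\in V_\Sigma^\circ:W_v=W_X\}$ is avoidable. Suppose that some planar $U_i$ has a zero defect and is fixed by $W_X$. Its basic covariants are then independent at every point of $\Omega$. One coefficient of a generic $F_i$ is a nonzero constant, so $F_i$ has no zero on $\Omega$.

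Otherwise~\eqref{eq:E} and~\eqref{eq:planar} show that, for $v\in\Omega$, the dimension of $E(v)$ equals the right side of (N). Apply Lemma~\ref{lem:count}.
\end{proof}

\begin{remark}\label{rem:linear}
For a sum of characters $\chi_i$ with defects $n_i$, condition (N) is equivalent to
\[
 \dim\{v\in V_\Sigma:\delta_{\chi_i}(v)=0\text{ for }i\in I\}\le\#\{i\notin I:n_i\in\Sigma\}
\]
for all $\Sigma$ and all sets $I$ of nontrivial summands. When every $\chi_i$ is trivial, this is a form of Kemper's criterion~\cite{Kemper}.

For $G(m,d,r)$ with $r\ge3$, the left side is explicit. Let $\alpha,\beta\in\{0,1\}$ record whether $d_{r-1}$ and $d_r$ lie in $\Sigma$. The polynomial $\prod_i(T-y_i)$ has simple roots at $v_{r-1}$ and $v_r$, and a multiple root wherever $f_{r-1}=f_r=0$. Hence the loci $\Delta=0$, $\pi=0$, $\Delta\pi=0$, and $\Delta=\pi=0$ have codimensions $\max(\alpha,\beta)$, $\beta$, $\beta$, and $\alpha+\beta$ in $V_\Sigma$. Similarly, for $S_n$ with $n\ge3$, the Vandermonde determinant vanishes on $V_\Sigma$ exactly when $n-1,n\notin\Sigma$.
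\end{remark}

\subsection{Standard summands}

Let $W=G(m,d,r)$ with $r\ge3$, where we now allow $m=1$. In this subsection the \defn{level} of a homogeneous polynomial is its degree divided by $m$. The invariants of integral level form the ring $\C[\varepsilon_1,\ldots,\varepsilon_{r-1},z]$, where $z\defeq\pi^{m/\gcd(d,r)}$ has level $b$.

A homogeneous semi-invariant fixed by the nondiagonal reflections is a polynomial in $\varepsilon_1,\ldots,\varepsilon_{r-1},\pi$. Its character and degree determine the exponents of $\pi$ modulo $m/d$ and modulo $m/\gcd(m,r)$, hence modulo $m/\gcd(d,r)$. It therefore has the form
\begin{equation}\label{eq:normalform}
 \pi^kg,\qquad 0\le k<m/\gcd(d,r),\quad g\text{ an invariant of level }a\in\N,
\end{equation}
with $(k,a)$ determined by the character and degree. So the zeros of an element of $L_{U(s,k,a)}$ are the solutions of
\begin{equation}\label{eq:system}
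 \theta_1=\cdots=\theta_r,\qquad \pi^kg=0,\qquad\text{where}\quad\theta_i\defeq\sum_{j=0}^sg_jy_i^{s-j}.
\end{equation}
Here $g_j$ and $g$ are arbitrary invariants of levels $j$ and $a$.

\begin{theorem}\label{thm:standard}
The type $U(s,k,a)$ is realizable if and only if $a\in\Lambda_s$, where
\[
 \Lambda_s\defeq\begin{cases}
 \langle\gcd(s,r),b\rangle&\text{if $s<b$ or $s\mid r$,}\\
 \langle\gcd(s,b)\rangle&\text{otherwise.}
 \end{cases}
\]
\end{theorem}

For $m=1$ we have $b=r$, which gives Corollary~\ref{cor:symmetric}. The proof uses an additive lemma. For a submonoid $\Sigma\subseteq\N$, put $N(n)\defeq|\Sigma\cap[1,n]|$.

\begin{lemma}\label{lem:sumset}
If $s=s_1+s_2$ with $s_1,s_2\ge0$, then $N(s)\ge N(s_1)+N(s_2)$. If equality holds, $s\in\Sigma$, and $s_1,s_2>0$, then $\Sigma\cap[0,s]=\langle e\rangle\cap[0,s]$ for a common divisor $e$ of $s_1$ and $s_2$.
\end{lemma}
\begin{proof}
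Put $A_i\defeq\Sigma\cap[0,s_i]$. Then $A_1+A_2\subseteq\Sigma\cap[0,s]$, and $|A_1+A_2|\ge|A_1|+|A_2|-1$. Under the further hypotheses the inclusion is an equality, so $s_i\in A_i$ and $|A_i|\ge2$. For such finite sets of integers, the sumset bound is attained only by arithmetic progressions with the same difference.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
\emph{Necessity.} Let $e\mid\gcd(s,r)$, and assume that $e\mid b$ or $s<b$. As in~\cite[Section~3]{GGW2}, consider a point with $\prod_i(T-y_i)=(T^e-1)^{r/e}$. Invariants whose integral level lies outside $\langle e,b\rangle$ vanish there. In particular $g_j$ vanishes unless $e\mid j$, so the $\theta_i$ agree. Realizability thus requires $a\in\langle e,b\rangle$. Take $e=\gcd(s,b)$, or $e=\gcd(s,r)$ if $s<b$.

It remains to treat $s\mid r$. Let $Z$ be the set of points at which
\[
 \prod_i(1-y_it)=\Bigl(1+\sum_{j\in\Lambda_s\cap[1,s]}q_jt^j\Bigr)^{r/s}
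\]
for some $q_j$. Extracting a formal root expresses $q_j$ as an invariant of level $j$. So $Z$ is a closed cone of dimension $|\Lambda_s\cap[1,s]|$, and invariants whose integral level lies outside $\Lambda_s$ vanish on it. The equations $g_j=g_0q_j$ for $j\in\Lambda_s\cap[1,s-1]$ number $\dim Z-1$, so they have a nonzero solution in $Z$. At that point each $y_i$ is a root of $T^s+\sum_jq_jT^{s-j}$, and $\theta_i=g_s-g_0q_s$ for all $i$. Hence $a\in\Lambda_s$.

\emph{Sufficiency: the dimension count.} Let $a\in\Lambda_s$, and choose $(g_0,\ldots,g_s,g)$ generically. For the special choice $\theta_i=y_i^s$, the $\theta_i$ do not all agree at any nonzero point of the hypersurface $\pi\sum_iy_i^s=0$. This is an open condition, so the hypersurface is avoidable.

For $v$ outside it, let $\Sigma$ now denote the monoid of integral levels of invariants not vanishing at $v$. It contains $b$ and $s$. Let $\eta_1,\ldots,\eta_\kappa\ne0$ be the distinct values of the $y_i$, with multiplicities $\mu_1,\ldots,\mu_\kappa$. Let $\rho$ be the rank of the linear conditions $\theta_1(v)=\cdots=\theta_r(v)$ on $(g_j)$. Partition the complement of the hypersurface into finitely many smooth irreducible cones $Z$ on which $\Sigma$, $\rho$, and the coincidences among the $y_i$ are constant.

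If $\kappa>s$, the $\theta_i$ cannot agree when $g_0\ne0$. So let $\kappa\le s$. Put
\[
 D(t)\defeq\prod_{\ell=1}^\kappa(1-\eta_\ell t),\qquad
 \mathcal P\defeq\spn\{t^j:j\in\Sigma\cap[0,s]\},\qquad
 \mathcal B\defeq\{H\in\mathcal P:D\mid H\}.
\]
The polynomial $\sum_jg_j(v)t^j$ ranges over $\mathcal P$, and the $\theta_i(v)$ agree exactly when it lies in $\mathcal B\oplus\C t^s$. Thus $\rho=N(s)-\dim\mathcal B$. The order at $t=0$ of a nonzero element of $\mathcal B$ lies in $\Sigma\cap[0,s-\kappa]$, so $\dim\mathcal B\le N(s-\kappa)+1$.

On $Z$ we have
\begin{equation}\label{eq:weighted}
 \textstyle\sum_\ell\mu_\ell\eta_\ell^j=0\qquad\text{for all }j\in\N\setminus\Sigma.
\end{equation}
By the Vandermonde determinant, these sums for $1\le j\le\kappa$ have independent differentials in $\eta$. Hence $\dim Z\le N(\kappa)$. Combining these bounds with Lemma~\ref{lem:sumset} gives
\begin{equation}\label{eq:chain}
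 \rho+1\ge N(s)-N(s-\kappa)\ge N(\kappa)\ge\dim Z.
\end{equation}
If one inequality is strict, $Z$ is avoidable by Lemma~\ref{lem:count}. The same is true if $a\in\Sigma$, since $g(v)=0$ is then one more condition. It therefore suffices to show that equality throughout~\eqref{eq:chain} forces $\Lambda_s\subseteq\Sigma$.

\emph{Sufficiency: the case of equality.} If $s\mid r$, then $\Lambda_s=\langle s,b\rangle\subseteq\Sigma$. So assume $s\nmid r$. We claim that
\begin{equation}\label{eq:progression}
 \Sigma\cap[0,s]=\langle e\rangle\cap[0,s]\quad\text{for a common divisor $e$ of $\kappa$ and $s$.}
\end{equation}
For $\kappa<s$ this is Lemma~\ref{lem:sumset}.

Let $\kappa=s$. Then $\mathcal B\ne0$, so $D\in\mathcal P$ at every point of $Z$. Newton's identities give $\sum_\ell\eta_\ell^j=0$ on $Z$ for $j\in\N\setminus\Sigma$. At a point of $Z$, put
\[
 \mathcal T\defeq\Bigl\{\xi\in\C^s:\sum_\ell\xi_\ell\eta_\ell^j=0\text{ for all }j\in\N\setminus\Sigma\Bigr\}.
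\]
By the Vandermonde determinant, the vectors of $\mathcal T$ supported on $n$ given coordinates form a space of dimension at most $N(n)$. In the coordinates $\log\eta_\ell$, the tangent space of $Z$ lies in $\mathcal T$ and has dimension $N(s)$, so it equals $\mathcal T$. Differentiating~\eqref{eq:weighted} now shows that $\mathcal T$ is stable under $\operatorname{diag}(\mu_\ell)$.

The $\mu_\ell$ are not all equal, since $s\nmid r$. Hence $\mathcal T$ splits along a partition of the coordinates into sets of sizes $s_1,s_2>0$. This gives $N(s)\le N(s_1)+N(s_2)$, and Lemma~\ref{lem:sumset} proves~\eqref{eq:progression}.

Thus $\mathcal P$ consists of all polynomials in $t^e$ of degree at most $s$. By equality in~\eqref{eq:chain}, $\mathcal B$ has codimension $\kappa/e$ in $\mathcal P$. So the $\eta_\ell^e$ take only $\kappa/e$ values, and the set $\{\eta_\ell\}$ is stable under multiplication by a primitive $e$th root of unity. This rotation preserves the sums in~\eqref{eq:weighted} for $1\le j\le\kappa$, because they vanish when $e\nmid j$. These sums determine the multiplicities, so $\mu$ is constant on rotation orbits. Therefore $e\mid r$, and $\gcd(s,r)\in\Sigma$. If $s\ge b$, then~\eqref{eq:progression} also gives $e\mid b$, and $\gcd(s,b)\in\Sigma$. In either case $\Lambda_s\subseteq\Sigma$.
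\end{proof}

\begin{proposition}\label{prop:twisted}
Replace the standard summand of $U(s,k,a)$ by a twisted standard module $M$. The resulting type is realizable if and only if $k=0$ and $\gcd(s,r-2)\mid a$.
\end{proposition}
\begin{proof}
Let $v=(1,0,\ldots,0)$. Every weight of $M$ is nontrivial on the diagonal part of $W_v$, so $M^{W_v}=0$. This forces $k=0$.

The equations are now~\eqref{eq:system} with $y_i'$ in place of $y_i$. Let $r=4$, let $s$ be even, and take a point with $u=(1,i,0,0)$. All invariants of odd level vanish there, and $y_j'=\pm2i$. So the $\theta_j$ agree, and $a$ must be even.

Conversely, let $k=0$. If $r-2$ divides $a$, use the differences of the $(y_i')^s$ and a power of $u_1'\cdots u_r'$, which has level $r-2$. Otherwise $r=4$ and $s$ is odd, and we apply Corollary~\ref{cor:symmetric} in the variables $y'$.
\end{proof}

\begin{corollary}\label{cor:standard}
Let $U$ have a standard or twisted standard summand. Assume \textup{(P)}, and assume that every $U_i$ occurs in $S_{p_i}$. Then $U$ is realizable if and only if \textup{(E)} holds.
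\end{corollary}
\begin{proof}
By Corollary~\ref{cor:congruence}(a), $m$ divides at least two defects. So the large summand has degree $ms$ for an integer $s$. Since $U$ is reflective, the other summand has the form~\eqref{eq:normalform}. Passing to $U^\uparrow$ changes $s$ and $a$ by multiples of $r$ and preserves $k$. In the twisted case, Proposition~\ref{prop:twisted} therefore applies to $U$ as it does to $U^\uparrow$. In the standard case, Theorem~\ref{thm:standard} for $U^\uparrow$ gives $\gcd(s,b)\mid a$, and what remains of the condition $a\in\Lambda_s$ is (E).
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity follows from Proposition~\ref{prop:necessary} and Theorem~\ref{thm:standard}. Assume the three conditions. Then $U$ is reflective. Condition (N) for $X=V$ and $\Sigma=\Sigma_W$ shows that every $U_i$ has a defect in $\Sigma_W$, and so occurs in $S_{p_i}$.

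If $U$ is irreducible, use Proposition~\ref{prop:irreducible}. Otherwise each nonlinear summand has dimension less than $r$, so it is nonfaithful. By Proposition~\ref{prop:list}, it is standard, twisted standard, or planar. Corollary~\ref{cor:standard} or Proposition~\ref{prop:small} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ungraded}]
Necessity is~\eqref{eq:eigen} with $\zeta=1$. Conversely, the inequalities make $U$ reflective, and we go through the same list.

Irreducible modules are covered by Proposition~\ref{prop:irreducible}, and modules with a planar summand by Lemma~\ref{lem:planar}. With a standard summand, use $U(1,k,1)$. A reflective sum of characters has at most two nontrivial summands. Their $\delta_\chi$ are coprime and have invariant powers, so they extend by invariants to an hsop.

Finally, suppose $U$ has a twisted standard summand. If the other summand were nontrivial, then $U^{W_v}=0$ for $v=(1,0,\ldots,0)$. Lemma~\ref{lem:average} would give $u\in W_v$ with $U^u=0$, contrary to hypothesis. So it is trivial, and Proposition~\ref{prop:twisted} applies.
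\end{proof}

\section{Parameters of common degree}\label{sec:common}

\subsection{The character criterion}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
The Koszul formula gives $(1)\Rightarrow(2)$. The coefficient of $q^p$ in $K_U$ is $[S_p]-[U]$, which gives $(2)\Rightarrow(3)$.

Outside the excluded case, (3) implies (E). Indeed, for $U=U(s,k,a)$ we have seen that (P) gives $\gcd(s,b)\mid a$. This proves (E) if $b=r$ or $s=r$. If the linear summand is trivial, then $a=s$. In the remaining cases $b\le r/2<s\ne r$, and (E) is vacuous.

It remains to show that (3) and (E) imply (1). For $G_{26}=G_{25}\times\{\pm1\}$, condition~\eqref{eq:eigen} makes $-1$ act on $U$ as $(-1)^p$. Any realization for $G_{25}$ is then one for $G_{26}$, so we may discard that group. By Lemma~\ref{lem:ranktwo}, Proposition~\ref{prop:irreducible}, and Corollary~\ref{cor:standard}, we may assume that $r\ge3$ and that all summands are linear or planar.

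\emph{A planar summand.} We check that Lemma~\ref{lem:planar} applies.
\begin{itemize}
\item For $G(m,d,4)$, use Corollary~\ref{cor:congruence}(b) at a point with $y=(1,-1,0,0)$. It gives $2m\mid p$. One linear summand is trivial, and the other has the form~\eqref{eq:normalform}.
\item For $G_{25}$, the defects are $p-3e$, $p-3e-6$, and $p$, with $e\in\{1,3\}$. Corollary~\ref{cor:congruence}(a) for $6$ and $9$ gives $p\equiv3e,3e+6\pmod{18}$. Also $p\in\Sigma_W=\langle6,9\rangle$.
\item For $F_4$, Corollary~\ref{cor:congruence}(a) gives $4\mid p$ and shows that $3$ divides two defects. So $3\nmid p$ if there are two planar summands, and $3\mid p$ if there is one.
\end{itemize}

\emph{Sums of characters.} All defects lie in $\Sigma_W$. By Proposition~\ref{prop:saturated}, $V_\Sigma^\circ$ is avoidable if $\Sigma=\Sigma_W$ or $\Sigma$ has a single generator. So fix a degree monoid $\Sigma\ne\Sigma_W$ needing at least two generators. Then $2\le\dim V_\Sigma\le r-1$. Corollary~\ref{cor:congruence}(b) says that
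\begin{equation}\label{eq:axis}
 \text{for each $j$, some summand $\chi$ has $\delta_\chi(v_j)\ne0$ and defect divisible by $d_j$.}
\end{equation}

\emph{At most one nontrivial character $\chi$.} We claim that at most one $d_j$ fails to divide $p$. This is clear from~\eqref{eq:axis} if all summands are trivial, or if $W=G(m,d,r)$ and $\pi\mid\delta_\chi$. In every other case $\chi$ has prime order $\ell$. Since $\delta_\chi^\ell$ is invariant,~\eqref{eq:axis} gives $d_j\mid\ell p$ for all $j$. Corollary~\ref{cor:congruence}(a) gives $\gcd(d_i,d_j)\mid p$ for $i\ne j$. Comparing $\ell$-adic valuations proves the claim. Thus $p\in\Sigma$, so $\dim E(v)\ge r-1$ on $V_\Sigma^\circ$, and Lemma~\ref{lem:count} applies.

\emph{Two nontrivial characters.} For $F_4$ the defects are $p-12,p-12,p,p$. By~\eqref{eq:axis} they are multiples of $12$. Since $12\in\Sigma$, Proposition~\ref{prop:saturated} applies.

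Otherwise $W=G(m,d,r)$, and the two basic covariants are $\Delta$ and $\pi^k$. Their defects are $n_1=p-m\binom r2$ and $n_2=p-rk$. Both covariants vanish at $v_j$ for $j\le r-2$, so those $d_j$ divide $p$. In particular $m\mid p$. Note also that $d_{r-1}$ or $d_r$ divides $m\binom r2$, according as $r$ is even or odd.

Suppose that $p\notin\Sigma$. Then $d_{r-1}$ and $d_r$ are the only degrees in $\Sigma$, and neither divides $p$. As $\pi(v_{r-1})=0$,~\eqref{eq:axis} gives $d_{r-1}\mid n_1$. So it is $d_r$ that divides $m\binom r2$. Hence $d_r\nmid n_1$, and $d_r\mid n_2$. Thus $n_1,n_2\in\Sigma$. By Remark~\ref{rem:linear}, $\Delta$ and $\pi$ have no common nonzero zero on the surface $V_\Sigma$. So $\dim E(v)\ge1$ on $V_\Sigma^\circ$, and $\dim E(v)=2$ off finitely many lines. Lemma~\ref{lem:count} applies.

Suppose that $p\in\Sigma$. Then $\dim E(v)\ge r-2$ on $V_\Sigma^\circ$, so we may assume $\dim V_\Sigma=r-1$. If $m$ were in $\Sigma$, then $\Sigma$ would be $\langle m\rangle$. Hence $\Sigma=\langle d_2,\ldots,d_r\rangle$, which contains $2m$ and $3m$ but not $m$.

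If neither $n_1$ nor $n_2$ were in $\Sigma$, we would have $n_1=m$, and~\eqref{eq:axis} would make $d_{r-1}$ and $d_r$ divide $p=m\binom r2+m$. One of them would then divide $m$, which is impossible. So $\dim E(v)\ge r-1$ at the points of $V_\Sigma^\circ$ with $\Delta\pi\ne0$. The remaining points form a cone of dimension at most $r-2$, by Remark~\ref{rem:linear}. Lemma~\ref{lem:count} applies to both parts.
\end{proof}

\begin{example}
The two products of Theorem~\ref{thm:SW} cannot replace (P) for nonfaithful modules. Take $W=B_6$ and $U=\det\oplus\one^{\oplus5}$ in degree $60$. The numerators of $\Cat^\pm$ are $(1-q^{96})(1-q^{60})^5$ and $q^{36}(1-q^{24})(1-q^{60})^5$, and both products are polynomials. However, a negative $4$-cycle has $K_U=(1-q^{60})^6/\bigl((1+q^4)(1-q)^2\bigr)$, which is not a polynomial.
\end{example}

\subsection{A character without an hsop}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
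Here $b=5$ and $\Lambda_4=\langle2,5\rangle$, which does not contain $3$. So $U$ is not realizable.

To analyze $K_U$, regard $U$ as a module for $\widetilde W=G(10,1,10)$. Let $\tau$ be the character of $\pi$, so that $W=\ker\tau^5$. Put $t\defeq q^{10}$ and $B\defeq S/(x_1^{40},\ldots,x_{10}^{40})$. Then
\[
 K_U=\chi_B\cdot\frac{1-t^4\tau}{1-t^4}.
\]
Index the irreducible $\widetilde W$-modules by tuples $\lambda=(\lambda^0,\ldots,\lambda^9)$ of partitions of total size $10$, with $\lambda^i$ attached to the character of $x^i$. Tensoring by $\tau$ shifts the indices cyclically. By Schur--Weyl duality, $\lambda$ has graded multiplicity $q^cP$ in $B$, where
\[
 c\defeq\sum_ii|\lambda^i|,\qquad P\defeq\prod_is_{\lambda^i}(1,t,t^2,t^3).
\]
Put $u\defeq|\lambda^0|$, $u'\defeq|\lambda^5|$, and $h\defeq\sum_{i<5}|\lambda^i|-5$. Replacing $\lambda$ by $\lambda\otimes\tau^{-1}$ multiplies $q^c$ by $t^{u-1}$, and replacing it by $\lambda\otimes\tau^5$ multiplies $q^c$ by $t^h$. So the multiplicities of $\lambda$ and $\lambda\otimes\tau^5$ in $K_U$ sum to $q^c\Psi$, where
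\[
 \Psi\defeq P\cdot\frac{(1-t^{u+3})+t^h(1-t^{u'+3})}{1-t^4}.
\]
By Frobenius reciprocity, every $W$-multiplicity in $K_U$ is such a sum or half of one. Exchanging $\lambda$ and $\lambda\otimes\tau^5$ if necessary, we may assume $0\le h\le5$. We must show that $\Psi\in\N[t]$.

The polynomial $P$ is symmetric and unimodal~\cite[I.8, Example~4]{Macdonald}. We use the following standard observation; compare~\cite[Section~10]{RSW}. If $j\in\{1,2\}$ and $(1-t^j)P/(1-t^4)$ is a polynomial, then its coefficients are nonnegative. Indeed, it is symmetric, and expanding $1/(1-t^4)$ shows that its coefficients are nonnegative up to the center.

If $\zeta^4=1$, symmetry and homogeneity give $s_\mu(1,\zeta,\zeta^2,\zeta^3)=0$ unless $\zeta^{|\mu|}=1$. Since $4\nmid10$, it follows that $\widetilde P\defeq P/(1+t^2)$ lies in $\N[t]$. If some $|\lambda^i|$ is odd, then also $(1-t)P/(1-t^4)\in\N[t]$, and so $\Psi\in\N[t]$.

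Otherwise $u$ and $u'$ are even and $h$ is odd. Regroup the terms as
\[
 \Psi=\widetilde P\cdot\Bigl(\frac{1-t^{h+u'+3}}{1-t^2}+\frac{t^h-t^{u+3}}{1-t^2}\Bigr).
\]
Both fractions lie in $\N[t]$ unless $(h,u)=(5,0)$. In that case the first contains $t^2+t^4$ and the second is $-t^3$. Then $\Psi$ is coefficientwise at least $t^2(P-t\widetilde P)$. Writing subscripts for coefficients, we have $\widetilde P_{n-1}\le\min(P_{n-1},P_{n+1})\le P_n$ by unimodality. Hence $\Psi\in\N[t]$.
\end{proof}

\section{Further questions}\label{sec:questions}

Theorem~\ref{thm:standard} and Remark~\ref{rem:linear} make the classification purely arithmetic for the infinite families in rank at least five. In general, (N) involves the finitely many integers $\dim(X\cap V_\Sigma)$. They can be computed from the basic invariants, but we have not tabulated them.

\begin{problem}
Find a case-free formula for $\dim(X\cap V_\Sigma)$.
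\end{problem}

Theorem~\ref{thm:stable} holds for reducible groups, as does Proposition~\ref{prop:small} for sums of characters. Our other results do not address them.

\begin{problem}
Determine the realizable types of small degree for reducible reflection groups.
\end{problem}

\appendix
\section{Classification table}\label{sec:table}

Table~\ref{tab:common} collects the common degrees found in Sections~\ref{sec:classification} and~\ref{sec:common}. For irreducible $W$ of rank at least three, it contains every realizable type in a single degree $p$ that is neither faithful nor a sum of characters.

\begin{table}[htbp]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Group & Module & Degree $p$\\
\midrule
$G(m,d,r)$ & power, exponent $k$ & $p\equiv k\pmod m$\\
$G(m,d,r)$ & standard $\oplus\,\tau^k$ & $p=ms$ with $s-rk/m\in\Lambda_s$\\
$G(m,d,3)$, $3\mid d$ & twisted standard $\oplus\,\one$ & $m\mid p$\\
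$G(m,d,4)$, $2\mid d$ & twisted standard $\oplus\,\one$ & $m\mid p$\\
$G(m,d,4)$ & planar $\oplus\,\one\oplus\tau^k$ & $2m\mid p$ and $p\ge4k$\\
$G_{25},G_{26}$ & planar $\oplus\,\chi$, fake degrees $3,9$ & $p\equiv3,9\pmod{18}$ and $p>3$\\
$G_{25},G_{26}$ & planar $\oplus\,\chi$, fake degrees $9,15$ & $p\equiv9,15\pmod{18}$\\
$F_4$ & sum of the two planar modules & $p\equiv4,8\pmod{12}$\\
$F_4$ & planar plus two characters, reflective & $12\mid p$\\
$G_{29}$ & Maschke & $4\mid p$ and $5\nmid p$\\
\bottomrule
\end{tabular}
\medskip
\caption{Here $\tau$ is the character of $\pi$. In the rows containing $\tau^k$ we require $m\mid rk$ and $0\le k<m/\gcd(d,r)$. The character $\chi$ is that of $\prod_{i<j}(x_i^3-x_j^3)$, which is trivial on $G_{25}$.}
\label{tab:common}
\end{table}

\end{document}
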